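\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.3cm,vmargin=3.6cm]{geometry}
\usepackage{amsfonts,amssymb,enumerate,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathbb{B}}
\newcommand\boldA{\mathbf{A}}
\renewcommand\imath{\mathfrak{i}}
\newcommand\dist{\mathrm{dist}}
\newcommand\Flux{\mathrm{Flux}}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the strong parametric\\[1mm]
h-principle for complete minimal surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
Alarc\'on and L\'arusson showed that a compact family of nonflat conformal minimal immersions of an open Riemann surface into $\R^n$, $n\ge3$, can be deformed so that it becomes complete at once outside a given closed set of parameters, with approximation and with prescribed flux. We give a short proof of this theorem. Every deformation in the proof is a product of unipotent shears of the null quadric with holomorphic coefficients. The analytic input consists of Mergelyan's theorem and the Ahlfors function. No labyrinth, Oka principle, or convex integration theorem is needed.

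\noindent{\bf Keywords}\hspace*{0.1cm}
Riemann surface, complete minimal surface, flux, h-principle, null quadric, shear, Ahlfors function

\noindent{\bf Mathematics Subject Classification (2020)}\hspace*{0.1cm}
Primary 53A10. Secondary 30F99, 32E30
}
\end{quote}

\section{Introduction and main result}\label{sec:intro}

\noindent
Complex approximation theory has shown that complete minimal surfaces of any given conformal type are abundant; the book \cite{AFL} gives an account of the subject. Let $M$ be a connected open Riemann surface and let $n\ge3$. Two basic facts about nonflat conformal minimal immersions $M\to\R^n$ are the following.
\begin{itemize}
\item The complete ones are dense in the compact-open topology \cite{AL12,AFL16}, and even residual \cite{AL24}.
\item Each of them is homotopic, through such immersions, to a complete one (see \cite{AF18} for $n=3$), and even to a proper one \cite{V}.
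\end{itemize}
Alarc\'on and L\'arusson \cite{ALa} proved that density and deformation to completeness hold in a strong form for compact families. The purpose of this paper is to give a simpler proof of their theorem.

We first fix some terminology. Choose a holomorphic $1$-form $\theta$ on $M$ without zeros \cite{GN}, write $z\cdot w=\sum z_iw_i$ for $z,w\in\C^n$, and let $\boldA_*=\{z\in\C^n\setminus\{0\}:z\cdot z=0\}$. If $u\colon M\to\R^n$ is a conformal minimal immersion, then $f=2\partial u/\theta$ is a holomorphic map $M\to\boldA_*$ and $u$ induces the metric $\frac12|f|^2|\theta|^2$. The flux $\Flux(u)\in H^1(M,\R^n)$ is given on closed curves $C$ by
\[
	\int_C f\theta=\imath\,\Flux(u)(C),\qquad \imath=\sqrt{-1}.
\]
Conversely, if $f\colon M\to\boldA_*$ is holomorphic and $f\theta$ has imaginary periods, then $u=\Re\int f\theta$ is a conformal minimal immersion with $2\partial u=f\theta$. We call $u$ and $f$ {\em flat} if $u(M)$ lies in an affine $2$-plane, or equivalently, if $f(M)$ lies in a complex line through the origin.

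The {\em hull} $\widehat K$ of a compact set $K\subset M$ is the union of $K$ and the relatively compact components of $M\setminus K$. The set $K$ is {\em Runge} if $\widehat K=K$. Two cohomology classes are said to agree on a compact set if they agree on some neighbourhood of it.

\begin{theorem}[Alarc\'on and L\'arusson {\cite[Theorem 1.1]{ALa}}]\label{th:main}
Let $Q$ be a closed subset of a compact metric space $P$, and let $u_p\colon M\to\R^n$, $p\in P$, be nonflat conformal minimal immersions with $u_p(x)$ continuous in $(x,p)$. Given a compact set $K\subset M$ and $\epsilon>0$, there are maps $u_p^t\colon M\to\R^n$, $(p,t)\in P\times[0,1]$, with $u_p^t(x)$ continuous in $(x,p,t)$, such that:
\begin{enumerate}[\rm (i)]
\item every $u_p^t$ is a nonflat conformal minimal immersion;
\item $u_p^t=u_p$ if $t=0$ or $p\in Q$;
\item $|u_p^t-u_p|<\epsilon$ on $K$ for all $(p,t)$;
\item $u_p^t$ is complete if $t>0$ and $p\notin Q$.
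\end{enumerate}
Suppose in addition that $F_p^t\in H^1(M,\R^n)$ depends continuously on $(p,t)$, equals $\Flux(u_p)$ if $t=0$ or $p\in Q$, and agrees with $\Flux(u_p)$ on $\widehat K$ for all $(p,t)$. Then we can also arrange that
\begin{enumerate}[\rm (i)]
\item[\rm (v)] $\Flux(u_p^t)=F_p^t$ for all $(p,t)$.
\end{enumerate}
\end{theorem}

It is deduced in \cite{ALa} that the complete nonflat immersions have the weak homotopy type of all nonflat ones, and that their flux map is a Serre fibration.

\begin{remark}
In \cite{ALa}, the last hypothesis on $F_p^t$ is written with $K$ in place of $\widehat K$, and the proof begins by taking $K$ to be Runge. For other sets $K$, the hypothesis must be read on the hull. Indeed, let $M$ be a once-punctured torus and $K$ a closed annulus around the puncture. Any two classes agree on $K$. However, $\widehat K$ carries all the homology of $M$, so (iii) and the maximum principle force $\Flux(u_p^t)-\Flux(u_p)=O(\epsilon)$. The applications in \cite{ALa} are not affected.
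\end{remark}

The original proof obtains completeness from a parametric L\'opez-Ros deformation \cite{LR} on Jorge-Xavier labyrinths \cite{JX}, building on \cite{AFeL}. It applies the parametric Oka principle for $\C^*$ within a recursion over a finite cover of the parameter space. The flux is handled by adapting the proof of the h-principle of Forstneri\v c and L\'arusson \cite{FL}, which rests on Oka theory for $\boldA_*$ and on Gromov's convex integration lemma \cite{G}. The recent construction of families of proper minimal surfaces by Alarc\'on and Forstneri\v c \cite{AF26} also uses L\'opez-Ros deformations, Oka theory, and convex integration.

We replace these tools by the single operation
\[
	f\longmapsto \exp(\varphi N)f=f+\varphi Nf+\tfrac12\varphi^2N^2f,
\]
where $N$ is a skew-symmetric matrix with $N^3=0$ and $\varphi$ is any holomorphic function on $M$. A L\'opez-Ros multiplier has no zeros, so it cannot be close to $1$ inside a domain and large on the whole boundary; this is why labyrinths are used. The function $\varphi$ may have zeros, and in Section \ref{sec:complete} we simply take a high power of an Ahlfors function. In Section \ref{sec:periods} we let $\varphi$ oscillate along curves so that the quadratic term averages out. The period map then becomes close to a translation on as large a ball as we please, and one application of the contraction principle produces the required periods exactly. Theorem \ref{th:main} follows in Section \ref{sec:proof} by an induction in which finitely many matrices $N$ take turns.

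Several ideas have earlier sources. The matrices $\exp(\tau N)$ are the classical Eichler transformations. Correcting periods by composing flows tangent to $\boldA_*$, with coefficients built on curves and then approximated, is due to Alarc\'on and Forstneri\v c \cite[Lemma 5.1]{AF14}. The oscillation is an explicit instance of the idea behind convex integration \cite{G}. High powers of a disc coordinate are used to produce completeness by Jones \cite{J} and in the Riemann-Hilbert method for null curves \cite{AF15}. The plan of treating distances and periods in two lemmas, followed by an exhaustion, is that of \cite{ALa}.

\section{A completeness lemma for families}\label{sec:complete}

\noindent
A {\em compact domain} will be a compact connected subsurface of $M$ with smooth boundary. We use two classical theorems.
\begin{enumerate}
\item[(M)] (Mergelyan and Bishop \cite{B}.) If $S\subset M$ is a Runge compact set, then each continuous function on $S$ that is holomorphic in $\mathring S$ is a uniform limit on $S$ of holomorphic functions on $M$.
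\item[(A)] (Ahlfors \cite{Ah}.) Each compact domain $L$ carries a nonconstant continuous function that is holomorphic in $\mathring L$ and has modulus $1$ on $bL$.
\end{enumerate}
Theorem (M) also holds for functions depending continuously on a parameter in a compact metric space: approximate at finitely many parameter values and combine the approximants by a partition of unity on the parameter space.

Let $e_1,\ldots,e_n$ be the standard basis of $\C^n$. To each ordered triple $(a,b,c)$ of distinct indices in $\{1,\ldots,n\}$ we associate a vector $v$ and a linear map $N$ by
\begin{equation}\label{eq:N}
	v=e_a+\imath e_b,\qquad Nz=(v\cdot z)e_c-z_cv.
\end{equation}
Then $N$ is skew-symmetric, $Nv=0$, and $Ne_c=-v$, so $N^2z=-(v\cdot z)v$ and $N^3=0$. Hence the {\em shear} $\exp(\tau N)=I+\tau N+\frac12\tau^2N^2$ is a complex orthogonal matrix for all $\tau\in\C$. It preserves $\boldA_*$, and the $c$-th coordinate of $\exp(\tau N)z$ is
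\begin{equation}\label{eq:coordinate}
	\big(\exp(\tau N)z\big)_c=z_c+\tau\,(v\cdot z).
\end{equation}
List the pairs \eqref{eq:N} as $(v_1,N_1),\ldots,(v_m,N_m)$. Since $n\ge3$, the vectors $v$ belonging to a fixed $c$ span the hyperplane $\{z_c=0\}$. In particular, $v_1,\ldots,v_m$ span $\C^n$.

From now on, $Y$ is a compact metric space, $Y_0\subset Y$ is closed and nonempty, and $\chi(y)$ is the distance from $y\in Y$ to $Y_0$. A {\em family} is a continuous map $f\colon M\times Y\to\boldA_*$ such that $f_y=f(\cdot,y)$ is holomorphic for each $y$. No condition is placed on the periods. We write $\dist_{f_y}$ for distance in the metric $|f_y|^2|\theta|^2$.

\begin{lemma}\label{lem:distance}
Let $f$ be a family, $L$ a Runge compact domain, $S\subset\mathring L$ a compact set, and $x_0\in\mathring L$. Let $(v,N)$ be one of the pairs \eqref{eq:N}, and let $T\subset Y\setminus Y_0$ be a compact set such that $v\cdot f_y\not\equiv0$ for all $y\in T$. For any $\delta,\Lambda>0$ there is a family $h$ such that:
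\begin{enumerate}[\rm (a)]
\item $h_y=f_y$ for all $y\in Y_0$;
\item $|h-f|<\delta$ on $S\times Y$;
\item $\dist_{h_y}(x_0,bL)>\Lambda$ for all $y\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function in (A) has modulus less than $1$ in $\mathring L$. Multiplying it by a constant slightly larger than $1$ and applying (M), we obtain a holomorphic function $g$ on $M$ with
\begin{equation}\label{eq:g}
	|g|<1\ \text{ on }S,\qquad |g|>1\ \text{ on }bL.
\end{equation}
For positive integers $\nu$, consider the families
\[
	h_y^\nu=\exp\big(\chi(y)\,g^\nu N\big)f_y .
\]
They all satisfy (a), and they satisfy (b) when $\nu$ is large.

To prove (c), choose a closed collar $A\cong bL\times[0,1]$ of $bL$ in $L\setminus\{x_0\}$ on which $|g|>1$. Let $y_0\in T$. The function $v\cdot f_{y_0}$ has finitely many zeros in $A$, so it has none in $A'=bL\times[s,s']$ for some $s<s'$. Thus there are $\mu>0$ and a neighbourhood $U$ of $y_0$ such that $\chi(y)|v\cdot f_y|\ge\mu$ on $A'$ for all $y\in U$. By \eqref{eq:coordinate},
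\[
	|h_y^\nu|\ge\mu|g|^\nu-|f_y|\quad\text{on }A',\qquad y\in U,
\]
and the right side tends to infinity uniformly on $A'\times U$. Each path from $x_0$ to $bL$ has a subpath in $A'$ joining $bL\times\{s\}$ to $bL\times\{s'\}$, and the $|\theta|$-lengths of such subpaths have a positive lower bound. Therefore $\dist_{h_y^\nu}(x_0,bL)\to\infty$ uniformly for $y\in U$. Finitely many such sets $U$ cover $T$, so $h=h^\nu$ satisfies (c) for large $\nu$.
\end{proof}

\section{Prescribing the periods}\label{sec:periods}

\noindent
Fix a continuous map $Y\ni y\mapsto F_y\in H^1(M,\R^n)$. We say that $f_y$ has the {\em right periods} on a set $X\subset M$ if $\int_Cf_y\theta=\imath F_y(C)$ for every closed curve $C$ in $X$. The next lemma produces the right periods on a larger domain. It is essential that the constant $\kappa$ is chosen before the family $h$, since this lets us combine the lemma with Lemma \ref{lem:distance}.

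\begin{lemma}\label{lem:periods}
Let $K$ and $L$ be Runge compact domains with $K\subset\mathring L$, and let $\eta>0$. Let $f$ be a family of nonflat maps such that $f_y$ has the right periods on $K$ for all $y\in Y$, and on $L$ for all $y\in Y_0$. Then there are a compact set $S\subset\mathring L$ and numbers $\delta,\kappa>0$ with the following property. For every family $h$ with $h_y=f_y$ for $y\in Y_0$ and $|h-f|<\delta$ on $S\times Y$, there is a family $\tilde f$ such that:
\begin{enumerate}[\rm (a)]
\item $\tilde f_y=f_y$ for all $y\in Y_0$;
\item $|\tilde f-f|\le\eta|f|$ on $K\times Y$;
\item $\tilde f_y$ has the right periods on $L$ for all $y\in Y$;
\item $|\tilde f|\ge\kappa|h|$ on $L\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a standard choice of homology basis. Since $L$ is connected and $K$ is Runge, each component of $L\setminus\mathring K$ meets both $bK$ and $bL$. So $L$ is obtained from $K$ by attaching finitely many disjoint bands and then a collar. Take a finite graph $\Gamma'\subset\mathring K$ of which $K$ is a regular neighbourhood. Add the cores of the bands, prolonged disjointly within $K$ to $\Gamma'$, and call the resulting piecewise smooth graph $\Gamma$. Set $S=K\cup\Gamma$. Both $\Gamma$ and $S$ are Runge, because their complements in $L$ consist of half-open annuli along $bL$.

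The edges of $\Gamma$ outside a maximal tree of $\Gamma'$ determine loops $C_1,\ldots,C_l$ in $\Gamma$ that form a basis of $H_1(L,\Z)$. Number them so that $C_1,\ldots,C_r$ are those in $\Gamma'\subset K$. In the interior of the edge that determines $C_i$, choose a smooth compact arc $I_i$, disjoint from $K$ if $i>r$. It meets none of the other loops. Let $\gamma_i\colon[0,1]\to I_i$ be a regular parametrisation, oriented like $C_i$.

For $\zeta=(\zeta_1,\ldots,\zeta_l)\in(\C^n)^l$, we write $\zeta=(\zeta',\zeta'')$ with $\zeta'=(\zeta_1,\ldots,\zeta_r)$. The period defect
\[
	d(y)=\Big(\imath F_y(C_i)-\int_{C_i}f_y\theta\Big)_{i=1,\ldots,l}\in(\C^n)^l
\]
is continuous, vanishes on $Y_0$, and satisfies $d'(y)=0$ for all $y$. Let $\B\subset(\C^n)^l$ be the closed ball of radius $2(1+\max_Y|d|)$ about the origin.

Let $\alpha=(\alpha_{ij})$, $1\le i\le l$, $1\le j\le m$, be a system of continuous maps on $\Gamma\times Y$, or on $M\times Y$, whose values are row vectors of length $n$. Taking the factors in a fixed order, define
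\[
	G_\alpha(y,\zeta)=\prod_{i,j}\exp\big((\alpha_{ij}(\cdot,y)\,\zeta_i)\,N_j\big).
\]
This is a function on $\Gamma$, or on $M$, with values in the complex orthogonal group. For a family $h$, define $R=R_{\alpha,h}\colon Y\times(\C^n)^l\to(\C^n)^l$ by
\begin{equation}\label{eq:R}
	\int_{C_i}\big(G_\alpha(y,\zeta)h_y-f_y\big)\theta=\zeta_i+R_i(y,\zeta),\qquad i=1,\ldots,l.
\end{equation}
We shall choose $\alpha$ so that
\begin{equation}\label{eq:contraction}
	|R(y,0)|<1\quad\text{and}\quad\|D_\zeta R(y,\zeta)\|<\tfrac12
	\qquad\text{for all }(y,\zeta)\in Y\times\B,
\end{equation}
and then solve the equation $\zeta+R(y,\zeta)=d(y)$.

\smallskip
\noindent{\em Step 1: The linear problem.}
Choose nonzero continuous functions $\beta_1,\ldots,\beta_m\ge0$ on $[0,1]$ with pairwise disjoint supports in $(0,1)$. Consider the column vectors $w_{ij}(y,s)=N_jf_y(\gamma_i(s))$ and the Hermitian matrices
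\[
	H_i(y)=\sum_{j=1}^m\int_0^1\beta_j\,w_{ij}w_{ij}^*\,ds,
\]
where $^*$ denotes the conjugate transpose. We claim that $H_i(y)$ is positive definite. If not, there is $\xi\in\C^n\setminus\{0\}$ such that each function $\xi\cdot N_jf_y$ vanishes on an arc, and hence on $M$. In the notation of \eqref{eq:N},
\[
	\xi\cdot Nz=v\cdot(\xi_cz-z_c\xi).
\]
Fix $c$ with $\xi_c\ne0$ and let $z\in f_y(M)$. The vector $\xi_cz-z_c\xi$ lies in the coordinate hyperplane orthogonal to $e_c$, and it is orthogonal to all the vectors $v$ that span this hyperplane. So it is zero. Thus $f_y(M)\subset\C\xi$, contrary to nonflatness.

\smallskip
\noindent{\em Step 2: Removing the quadratic term.}
For positive integers $\nu$, let $\omega_\nu(s)=1+\imath\sqrt2\cos\nu s$. Then
\begin{equation}\label{eq:omega}
	\omega_\nu-1=\imath\sqrt2\cos\nu s,\qquad
	\omega_\nu^2=2\imath\sqrt2\cos\nu s-\cos2\nu s.
\end{equation}
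Define a continuous system $\alpha^\nu$ on $\Gamma\times Y$ by
\[
	\alpha_{ij}^\nu(\gamma_i(s),y)=
	\frac{\omega_\nu(s)\,\beta_j(s)}{\theta(\dot\gamma_i(s))}\;w_{ij}(y,s)^*H_i(y)^{-1},
	\qquad \alpha_{ij}^\nu=0\ \text{ off }I_i\times Y.
\]
At each point of $\Gamma$, at most one factor of $G_{\alpha^\nu}$ differs from the identity. Hence, for $\alpha=\alpha^\nu$ and $h=f$, the left side of \eqref{eq:R} equals $\int_0^1(\omega_\nu p_i+\omega_\nu^2q_i)\,ds$, where
\[
	p_i=\sum_j\beta_j\,w_{ij}w_{ij}^*H_i^{-1}\zeta_i,\qquad
	q_i=\sum_j\frac{(\beta_j\,w_{ij}^*H_i^{-1}\zeta_i)^2}{2\,\theta(\dot\gamma_i)}\,N_jw_{ij}.
\]
Since $\int_0^1p_i\,ds=\zeta_i$, we get
\[
	R_i(y,\zeta)=\int_0^1(\omega_\nu-1)\,p_i\,ds+\int_0^1\omega_\nu^2\,q_i\,ds.
\]
Now $p_i$ and $q_i$ are polynomials in $\zeta$ whose coefficients are continuous in $(y,s)$ and independent of $\nu$. The Riemann-Lebesgue lemma holds uniformly on compact sets of continuous functions. So by \eqref{eq:omega}, the coefficients of the quadratic polynomial $R(y,\cdot)$ tend to $0$ uniformly in $y$ as $\nu\to\infty$. Fix $\nu$ so large that \eqref{eq:contraction} holds.

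In general, $R_{\alpha,h}(y,\cdot)$ is a polynomial of degree at most $2lm$, whose coefficients are integrals over the loops $C_i$ of polynomials in the entries of $\alpha$, $h$, and $f$. Consequently, there is $\delta_0>0$ such that \eqref{eq:contraction} holds whenever $(\alpha,h)$ is $\delta_0$-close to $(\alpha^\nu,f)$ on $\Gamma\times Y$.

\smallskip
\noindent{\em Step 3: Solving the period problem.}
Using (M), we choose continuous maps $\alpha_{ij}$ on $M\times Y$, holomorphic on $M$, in the following order.
\begin{itemize}
\item For $i\le r$, take $\alpha_{ij}$ to be $\delta_0$-close to $\alpha_{ij}^\nu$ on $\Gamma\times Y$. These maps are now fixed.
\item For $i>r$, extend $\alpha_{ij}^\nu$ by zero to $S\times Y$, which is possible as $I_i\cap K=\varnothing$. Take $\alpha_{ij}$ to be $\delta$-close to this extension on $S\times Y$, where $\delta\in(0,\delta_0)$ will be specified below. In particular, $|\alpha_{ij}|<\delta$ on $K\times Y$.
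\end{itemize}
Let $1/\kappa$ be the maximum of $\|G_\alpha^{-1}\|$ on $L\times Y\times\B$.

Now let $h$ be as in the statement. By \eqref{eq:contraction} and the choice of the radius of $\B$, the map $\zeta\mapsto d(y)-R(y,\zeta)$ is a $\frac12$-contraction of $\B$ into itself. Its unique fixed point $\zeta(y)$ depends continuously on $y$. Define a family by
\[
	\tilde f_y=G_\alpha(y,\zeta(y))\,h_y.
\]
Then (c) follows from \eqref{eq:R}, and (d) from the definition of $\kappa$. If $y\in Y_0$, then $d(y)=0$ and $R(y,0)=0$, so $\zeta(y)=0$, which gives (a).

It remains to obtain (b). In the following estimates, the implied constants are independent of $\delta$, $h$, and $y$. For $(\zeta',\zeta'')\in\B$, we have $G_\alpha(y,(0,\zeta''))h_y-f_y=O(\delta)$ on $K$. Since $C_1,\ldots,C_r$ lie in $K$, it follows that $R'(y,(0,\zeta''))=O(\delta)$. At the fixed point, $d'(y)=0$ and \eqref{eq:contraction} give
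\[
	|\zeta'|=|R'(y,\zeta)|\le|R'(y,(0,\zeta''))|+\tfrac12|\zeta'|,
\]
so $\zeta'(y)=O(\delta)$. Thus every coefficient $\alpha_{ij}\zeta_i(y)$ is $O(\delta)$ on $K$: for $i\le r$ because $\zeta_i(y)$ is, and for $i>r$ because $\alpha_{ij}$ is. Hence $\tilde f-f=O(\delta)$ on $K\times Y$. As $|f|$ has a positive minimum there, (b) holds if $\delta$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\noindent
If no classes $F_p^t$ are given, take $F_p^t=\Flux(u_p)$. Set
\[
	Y=P\times[0,1],\qquad Y_0=(P\times\{0\})\cup(Q\times[0,1]).
\]
For $y=(p,t)$, let $F_y=F_p^t$ and $f_y^0=2\partial u_p/\theta$. By the interior estimates for harmonic functions, $f^0$ is a family. For $y\in Y_0$, the map $f^0_y$ has the right periods on $M$.

We first find a Runge compact domain $K_0\supset K$ on which every $f_y^0$ has the right periods. If $K$ is empty, a disc will do. Otherwise, $\widehat K$ has a decreasing basis of smoothly bounded Runge compact neighbourhoods $W_1\supset W_2\supset\cdots$, possibly disconnected. The images of $H_1(W_i,\R)$ in $H_1(M,\R)$ form a decreasing sequence of finite-dimensional spaces, which is constant from some index $i_0$ on. Each class $F_p^t-\Flux(u_p)$ vanishes on some $W_i$, so all of them vanish on $W_{i_0}$. Now make $W_{i_0}$ connected by successively attaching thin bands, each joining two different components. Such a band adds no first homology and separates no component of the complement. The resulting domain is $K_0$.

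Choose Runge compact domains $K_1,K_2,\ldots$ that exhaust $M$, with $K_{k-1}\subset\mathring K_k$ for all $k\ge1$, and fix $x_0\in\mathring K_0$. Choose $\eta\in(0,\frac14)$ so small that the following holds.
\begin{itemize}
\item[$(\star)$] If $\phi\colon M\to\boldA_*$ is holomorphic and $|\phi-f_y^0|\le2\eta|f_y^0|$ on $K_0$ for some $y\in Y$, then $\phi$ is nonflat, and each point of $K_0$ can be joined to $x_0$ by a path in $K_0$ along which $\int|\phi-f_y^0|\,|\theta|<\epsilon$.
\end{itemize}
This is possible because $\max_{x,x'\in K_0}|f_y^0(x)\wedge f_y^0(x')|$ is a positive continuous function on the compact space $Y$, and $K_0$ has finite intrinsic diameter.

Extend $v_1,\ldots,v_m$ to a sequence $(v_k)_{k\ge1}$ of period $m$. We shall construct families $f^k$, $k\ge1$, with the following properties.
\begin{enumerate}[\rm (A$_k$)]
\item $f_y^k=f_y^0$ for all $y\in Y_0$.
\item $|f^k-f^{k-1}|\le2^{-k}\eta\,|f^{k-1}|$ on $K_{k-1}\times Y$.
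\item $f_y^k$ has the right periods on $K_k$ for all $y\in Y$.
\item $\dist_{f_y^k}(x_0,bK_k)>k$ for all $y$ in the compact set
\[
	T_k=\big\{y\in Y:\chi(y)\,|v_k\cdot f_y^{k-1}(x_0)|\ge1/k\big\}.
\]
\end{enumerate}
Since $\prod_{i>k}(1+2^{-i}\eta)-1\le2^{1-k}\eta$, the conditions (B$_i$), $k<i\le j$, imply
\begin{equation}\label{eq:tail}
	|f^j-f^k|\le2^{1-k}\eta\,|f^k|\quad\text{on }K_k\times Y,\qquad 0\le k\le j.
\end{equation}

Suppose that $f^0,\ldots,f^{k-1}$ have been constructed. Each $f_y^{k-1}$ is nonflat by \eqref{eq:tail} and $(\star)$. Apply Lemma \ref{lem:periods} to $f^{k-1}$, the domains $K_{k-1}\subset K_k$, and the number $2^{-k}\eta$, to obtain $S$, $\delta$, and $\kappa$. Next apply Lemma \ref{lem:distance} to $f^{k-1}$, with these $S$ and $\delta$ and with $L=K_k$, $v=v_k$, $T=T_k$, and $\Lambda=k/\kappa$, to obtain a family $h$. Let $f^k$ be the family that Lemma \ref{lem:periods} associates to $h$. Parts (a)--(c) of that lemma give (A$_k$)--(C$_k$). Part (d) gives
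\[
	\dist_{f_y^k}(x_0,bK_k)\ge\kappa\,\dist_{h_y}(x_0,bK_k)>k,\qquad y\in T_k,
\]
which is (D$_k$). This completes the construction.

By \eqref{eq:tail}, the sequence $f^k$ is uniformly bounded and uniformly Cauchy on each compact subset of $M\times Y$. Its limit $f$ satisfies
\begin{equation}\label{eq:limit}
	|f-f^0|\le2\eta|f^0|\ \text{ on }K_0\times Y,\qquad
	|f|\ge\tfrac12|f^k|\ \text{ on }K_k\times Y,\quad k\ge0.
\end{equation}
In particular, $f$ has no zeros, so it is a family. By (C$_k$), every $f_y$ has the right periods on $M$. Therefore
\[
	u_p^t(x)=u_p(x_0)+\Re\int_{x_0}^xf_{(p,t)}\,\theta
\]
defines conformal minimal immersions that depend continuously on $(p,t)$ and satisfy (v). Condition (ii) follows from (A$_k$), while (i) and (iii) follow from \eqref{eq:limit} and $(\star)$.

Finally, let $y=(p,t)\notin Y_0$, so $\chi(y)>0$. Since $f_y(x_0)\ne0$ and $v_1,\ldots,v_m$ span $\C^n$, there is $j$ with $v_j\cdot f_y(x_0)\ne0$. As $f_y^{k-1}(x_0)\to f_y(x_0)$, we have $y\in T_k$ for all large $k\equiv j\pmod m$. For these $k$, (D$_k$) and \eqref{eq:limit} give $\dist_{f_y}(x_0,bK_k)>k/2$. A divergent path starting at $x_0$ meets every $bK_k$, so it has infinite length. Thus $u_p^t$ is complete, which proves (iv) and the theorem. \qed

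\end{document}
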